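\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\G}{\mathcal{G}}\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}\newcommand{\Pol}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}\newcommand{\e}{\varepsilon}
\newcommand{\Cinf}{\mathcal{C}^\infty}
\newcommand{\supp}{\operatorname{supp}}\newcommand{\res}{\operatorname{res}}
\title{Nuclear algebras of generalized functions: all distributions and the whole Colombeau algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Aragona, Juriaans and Colombeau embedded the distributions with compact support continuously in a nuclear subalgebra of the Colombeau algebra $\G(\Omega)$. We remove both the restriction on the distributions and the restriction to a subalgebra. For every open set $\Omega$ there is a complete nuclear differential subalgebra of $\G(\Omega)$ in which all of $\D'(\Omega)$ is a complemented subspace. The whole algebra $\G(\Omega)$ also has a Hausdorff nuclear topology, with jointly continuous product and continuous derivatives, in which $\D'(\Omega)$ is topologically embedded. On the other hand, no Hausdorff locally convex algebra topology on the whole of $\G(\Omega)$ is sequentially complete, and none makes continuous a regularization commuting exactly with the derivatives.
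\end{abstract}

\textbf{1. Introduction.}
Let $\Omega\subset\R^k$ be open and nonempty, and let $\G(\Omega)$ be the special Colombeau algebra. A \textit{locally convex algebra} will always be Hausdorff, with jointly continuous product. We call it \textit{differential} if the partial derivatives act continuously on it. Spaces of distributions carry their strong topologies. DFS and DFN spaces are the strong duals of Fr\'echet-Schwartz spaces and of nuclear Fr\'echet spaces. A \textit{regularization} is a map $\D'(\Omega)\to\G(\Omega)$, $T\mapsto[(\Phi_\e T)_\e]$, where the $\Phi_\e:\D'(\Omega)\to\Cinf(\Omega)$ are continuous linear maps and $\Phi_\e T\to T$ in $\D'(\Omega)$. We prove the following.

\textit{All distributions} (theorems 1 and 2). There is a complete nuclear differential algebra $\A(\Omega)\subset\G(\Omega)$ in which every bounded sequence has a convergent subsequence. A regularization identifies $\D'(\Omega)$ topologically with a complemented subspace of it. On $\R^k$ this regularization is a convolution, so it commutes with the derivatives.

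\textit{The whole algebra} (theorem 3). $\G(\Omega)$ itself is a nuclear differential algebra for a suitable topology, and a regularization embeds $\D'(\Omega)$ topologically in it. This regularization commutes with the derivatives in the weak sense recalled in section 2. For $\mathcal{E}'(\Omega)$ one can also have continuity together with exact commutation (proposition 5).

\textit{Optimality} (section 6). Compactness of closed bounded sets is impossible on the whole algebra, and no DFS space contains $\D'(\Omega)$ continuously. A continuous regularization cannot commute exactly with the derivatives if the target is the whole algebra, or if $\Omega$ is bounded and connected.

The usual topology of $\G(\Omega)$ is the sharp topology of Biagioni and Scarpalezos \cite{Bia,Sca}, see also \cite{Gar}. It is complete, but it is not a vector space topology over $\C$. Locally convex topologies were brought into the theory by Aragona, Juriaans and Colombeau \cite{AJC}. Using holomorphic representatives they built DFS subalgebras, and they proved that $\mathcal{E}'(\R^k)$ is continuously contained in a DFN differential subalgebra \cite[Prop.~5]{AJC}. They also treated some distributions with prescribed behaviour at infinity, and they pointed out that their construction does not reach the whole algebra. We know of no later extension of these results.

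In \cite{AJC} analytic continuation selects one representative in each class. In sections 2 and 3 polynomial interpolation does this work. Regarding generalized functions as functions of a test function is Colombeau's original idea \cite{Col}, see also \cite{Nig}, and the polynomial algebra we use is a commutative version of Borchers' algebra \cite{Bor}. The new ingredient is a mollifier along which no nonzero polynomial is negligible. In sections 4 and 5 we separate the points of $\G(\Omega)$ by homomorphisms into an algebraically closed DFN field; this uses the axiom of choice. Locally convex fields go back to Williamson \cite{Wil}. Ours consists of convergent generalized power series, as studied in \cite{DS}, and distributions are placed in it by Bohr's substitution \cite{Bohr}. Section 6 begins with a diagonal argument of the kind used by \.Zelazko and M\"uller \cite{Zel,Mul}.

\textbf{2. Construction of a subalgebra $\A(\Omega)$.}
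A quantity depending on $\e$ is \textit{moderate} if it is $O(\e^{-N})$ for some $N$ as $\e\to0$, and \textit{negligible} if it is $O(\e^q)$ for all $q$. Consider the nets $f_\e(x)$, smooth on $\Omega\times]0,1[$, whose $x$-derivatives of every order are moderate uniformly on compact sets. Then $\G(\Omega)$ is their quotient by the nets for which these derivatives are negligible. It is enough to test negligibility at order zero \cite[Thm.~1.2.3]{GKOS}. In particular $\G(\Omega)$ has no nonzero nilpotent element. We say that $f$ and $g$ are \textit{weakly equal}, $f\sim g$, if $\int(f_\e-g_\e)\psi\,dx$ is negligible for all $\psi\in\D(\Omega)$. This relation is preserved by the derivatives.

\textit{Recall of classical results} \cite{Gro,Pie,Tre}. The inductive limit of a sequence of Banach spaces with injective nuclear linking maps is a DFN space, and each of its bounded sets is bounded in one step. DFN spaces are complete and nuclear. Their class is stable under closed subspaces, Hausdorff quotients and countable direct sums. Bounded linear and bilinear maps on DFN spaces are continuous. Subspaces and products of nuclear spaces are nuclear, and bounded sets in a nuclear space are precompact. If $F$ is complete and nuclear, so is $\Cinf(\Omega,F)=\Cinf(\Omega)\hat\otimes F$.

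Let $E$ be a nuclear Fr\'echet space. The continuous $m$-homogeneous polynomials on $E$ form a closed subspace of the strong dual of $E^{\hat\otimes m}$. The direct sum $\Pol(E)$ of these spaces, $m\geq0$, is therefore DFN. A subset is bounded iff there are $C,d$ and a continuous seminorm $q$ such that its elements satisfy
\begin{equation}\label{bd}
\deg p\leq d,\qquad |p(\phi)|\leq C(1+q(\phi))^d .
\end{equation}
Hence the product is bounded, and $\Pol(E)$ is a DFN algebra.

Let $\D_B$ be the space of test functions supported in the closed unit ball. Set $X=\{\phi\in\D_B:\int\phi=1\}$ and fix $\rho\in X$. Taking $\rho$ as origin makes $X$ a nuclear Fr\'echet space. We set
$$\Pol:=\Pol(X),\qquad \A(\Omega):=\Cinf(\Omega,\Pol).$$

We now construct the mollifier. Let $(\psi_j)_{j\geq1}$ be dense in $X$. Take a sequence $j(n)$ in which every positive integer occurs infinitely often, and replace $j(n)$ by $1$ whenever $\|\psi_{j(n)}\|_{\mathcal{C}^{j(n)}}>n$. Then $\phi_n:=\psi_{j(n)}$ takes each value $\psi_j$ infinitely often, and $\|\phi_n\|_{\mathcal{C}^m}=O(n)$ for each $m$.

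Let $I_n=[4^{-n},2\cdot4^{-n}]$, $n\geq1$. Choose smooth functions $\mu,\tau$ on $]0,1[$ as follows. The function $\mu$ is nondecreasing, $\mu\leq1$, and $\mu=4^{-n}$ on $I_n$. The function $\tau$ vanishes outside the $I_n$, and $\tau(I_n)=[0,4^{-n}]$. Writing $\rho^\mu=\mu^{-k}\rho(\cdot/\mu)$, we set
\begin{equation}\label{moll}
\rho_\e=(1-\tau(\e))\rho^{\mu(\e)}+\tau(\e)\phi_n\ \text{ if }\e\in I_n,\qquad \rho_\e=\rho^{\mu(\e)}\ \text{ otherwise}.
\end{equation}
This is a smooth curve in $X$ with $\|\rho_\e\|_{\mathcal{C}^m}=O(\e^{-k-m})$. The term $\tau(\e)\phi_n$ tends to $0$ in $\D_B$ as $\e\to0$.

\textbf{Theorem 1.} \textit{The map $R\mapsto[(R(x)(\rho_\e))_\e]$ identifies $\A$ with a subsheaf of differential algebras of $\G$. Each $\A(\Omega)$ is a complete nuclear differential algebra in which every bounded sequence has a convergent subsequence. The constant nets form a closed subalgebra $\Cinf(\Omega)\subset\A(\Omega)$.}

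\textit{proof.} The map $p\mapsto(\e\mapsto p(\rho_\e))$ is bounded, hence continuous, from $\Pol$ to $\Cinf(]0,1[)$. So $R(x)(\rho_\e)$ is smooth in $(x,\e)$. It is moderate by (\ref{bd}), because $\partial^\alpha R$ is bounded on compact sets. Thus we have a homomorphism of sheaves of differential algebras.

For injectivity it suffices to show that $p\in\Pol$ is zero when $p(\rho_\e)$ is negligible. Let $\deg p\leq d$. The polynomial
$$f_n(s)=p\big((1-s)\rho^{4^{-n}}+s\phi_n\big)$$
has degree at most $d$, and its values on $[0,4^{-n}]$ are the numbers $p(\rho_\e)$, $\e\in I_n$. By Lagrange interpolation
$$|p(\phi_n)|=|f_n(1)|\leq C_d\,4^{nd}\sup_{\e\in I_n}|p(\rho_\e)|\longrightarrow0 .$$
Therefore $p(\psi_j)=0$ for all $j$, and $p=0$.

The space $\A(\Omega)$ is complete and nuclear, its derivatives are continuous, and its product is continuous by Leibniz' rule. Its closed bounded sets are compact. They are also metrizable, since countably many of the forms $R\mapsto R(x)(\psi_j)$ separate points. The last assertion comes from $\C\subset\Pol$. $\Box$

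\textbf{3. Inclusion of all distributions.}
Choose a smooth function $r$ on $\Omega$ with $0<r(x)<d(x,\R^k\setminus\Omega)$; if $\Omega=\R^k$ take $r=1$. For $\phi\in\D_B$ put $\phi_{[x]}(y)=r(x)^{-k}\phi((x-y)/r(x))$. We define
$$\iota(T)(x)(\phi)=\langle T,\phi_{[x]}\rangle,\qquad T\in\D'(\Omega),\ x\in\Omega,\ \phi\in X .$$

\textbf{Theorem 2.} \textit{The map $\iota$ is a regularization, $\iota(1)=1$, and $\iota$ is a topological isomorphism of $\D'(\Omega)$ onto a complemented subspace of $\A(\Omega)$. It commutes with the derivatives on every open set where $r$ is constant. In particular it does so everywhere if $\Omega=\R^k$, where $\iota(T)=[(T*\rho_\e)_\e]$.}

For general $\Omega$ one may take $r$ constant on any prescribed relatively compact open subset.

\textit{proof.} $\bullet$ \textit{Continuity.} The map $x\mapsto\phi_{[x]}\in\D(\Omega)$ is smooth. Each of its derivatives is bounded when $x$ stays in a compact set and $\phi$ in a bounded set. By Taylor's formula, $\langle T,\phi_{[x]}\rangle$ therefore defines a continuous map $\D'(\Omega)\to\Cinf(\Omega,(\D_B)')$. Restriction to $X$ is continuous from $(\D_B)'$ to $\Pol$, so $\iota$ is continuous. Clearly $\iota(1)=1$, and $\iota$ is a convolution where $r$ is constant.

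$\bullet$ \textit{Convergence.} For $\psi\in\D(\Omega)$ consider the continuous linear map $\Psi:\D_B\to\D(\Omega)$, $\Psi(\phi)=\int\psi(x)\phi_{[x]}\,dx$. We must show that $\Psi(\rho_\e)\to\psi$. For small $w\in\R^k$ the map $x\mapsto x-r(x)w$ is a diffeomorphism near $\supp\psi$. It carries the measure $\psi\,dx$ to a measure $\psi_w\,dx$, and $\psi_w\to\psi$ in $\D(\Omega)$ as $w\to0$. Hence $\Psi(\rho^\mu)=\int\rho(z)\psi_{\mu z}\,dz\to\psi$ as $\mu\to0$. We conclude by (\ref{moll}).

$\bullet$ \textit{A continuous left inverse.} Define a continuous linear map $L:\Pol\to(\D_B)'$ by
$$(Lp)(\phi)=p(\rho){\textstyle\int}\phi+dp(\rho)\big(\phi-\rho{\textstyle\int}\phi\big).$$
If $S\in(\D_B)'$ then $L(S|_X)=S$. Take a locally finite partition of unity $(\chi_l)$ in $\D(\Omega)$, with $\supp\chi_l$ in the open ball of some centre $x_l$ and radius $r_l=r(x_l)$. Set
$$\langle\Pi R,\psi\rangle=\sum_l L(R(x_l))\big(r_l^k(\chi_l\psi)(x_l-r_l\,\cdot)\big).$$
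When $\psi$ ranges over a bounded set, finitely many $l$ occur and the arguments stay bounded in $\D_B$. So $\Pi:\A(\Omega)\to\D'(\Omega)$ is continuous. Finally $\langle\Pi\iota T,\psi\rangle=\sum_l\langle T,\chi_l\psi\rangle=\langle T,\psi\rangle$. $\Box$

The DFN property of \cite[Prop.~5]{AJC} can be kept for all tempered distributions.

\textbf{Proposition 1.} \textit{The map $\iota$ sends $\mathcal{S}'(\R^k)$ continuously into a DFN differential subalgebra of $\G(\R^k)$.}

\textit{proof.} For $u\in\Pol(\mathcal{S})$ set $\Theta u(x)(\phi)=u(\phi(x-\cdot))$ and $D_\nu u(\psi)=-du(\psi)(\partial_\nu\psi)$. The $D_\nu$ are continuous derivations of $\Pol(\mathcal{S})$, and $\partial_\nu\Theta u=\Theta D_\nu u$. By (\ref{bd}) and Taylor's formula, $\Theta:\Pol(\mathcal{S})\to\A(\R^k)$ is a bounded, hence continuous, homomorphism. Its range, with the topology of $\Pol(\mathcal{S})/\ker\Theta$, is a DFN differential algebra. On $\mathcal{S}'\subset\Pol(\mathcal{S})$ we have $\Theta=\iota$. $\Box$

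\textbf{4. An algebraically closed nuclear field.}
Let $\Gamma=\{\gamma_1,\gamma_2,\dots\}$ be the $\mathbb{Q}$-span of the numbers $\log m$, $m=1,2,\dots$. Call $S\subset\Gamma$ \textit{thin} if $\sum_{\gamma\in S}r^\gamma<\infty$ for all small $r>0$. A thin set has finitely many elements below any bound. Finite unions and sums of thin sets are thin. So is the additive monoid $S^*$ generated by the positive elements of a thin set $S$, since $\sum_{0<\gamma\in S}r^\gamma<1$ for small $r$. We obtain an increasing sequence of thin sets by putting
$$S_1=\{\log m:m\geq1\},\qquad S_{n+1}=(S_n+S_n)\cup S_n^*\cup\{\gamma_n\}.$$
Let $\K$ be the algebra of complex series $f=\sum a_\gamma t^\gamma$ which are supported in some $S_n$ and satisfy $\|f\|_r:=\sum|a_\gamma|r^\gamma<\infty$ for small $r$. Choose $r_n\downarrow0$ with
\begin{equation}\label{nuc}
\sum_{\gamma\in S_n}(r_{n+1}/r_n)^\gamma<\infty .
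\end{equation}
Let $\K_n$ be the Banach space of series supported in $S_n$ with $\|f\|_{r_n}<\infty$. We give $\K=\bigcup\K_n$ the inductive limit topology.

\textbf{Proposition 2.} \textit{$\K$ is a DFN algebra and an algebraically closed field.}

\textit{proof.} The inclusions $\K_n\to\K_{n+1}$ are nuclear by (\ref{nuc}). The product is bounded because $\|fg\|_r\leq\|f\|_r\|g\|_r$. This proves the first assertion.

Let $\mathfrak{m}\subset\K$ consist of the series with positive exponents. Let $M_{n,r}\subset\mathfrak{m}$ be the Banach algebra of series supported in $S_n^*\setminus\{0\}$ with finite norm $\|\cdot\|_r$. Finitely many elements of $\mathfrak{m}$ lie in $M_{n,r}$ for some $n$ and all small $r$, and their norms tend to $0$ with $r$. A nonzero element of $\K$ has the form $at^\gamma(1-u)$ with $a\neq0$, $u\in\mathfrak{m}$, and is inverted by a geometric series. So $\K$ is a field, valued by the least exponent, with valuation ring $\C+\mathfrak{m}$.

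This valuation is henselian. Indeed, take a polynomial over $\C+\mathfrak{m}$ whose reduction has a simple root. After moving that root to $0$ and dividing by a constant, the equation becomes
$$y=b_0+b_1y+b_2y^2+\dots+b_dy^d,\qquad b_0,b_1\in\mathfrak{m},\quad b_j\in\C+\mathfrak{m}.$$
As $r\to0$, the norms of $b_0,b_1$ tend to $0$ and the others stay bounded. The right member is then a contraction of a small closed ball of $M_{n,r}$, which gives a solution in $\mathfrak{m}$.

For a henselian field of residue characteristic $0$, the degree of a finite extension is the product of its ramification index and its residue degree \cite{EP}. Here both are $1$, since $\Gamma$ is divisible and $\C$ is algebraically closed. $\Box$

Let $(H_m)_{m\geq1}$ be the Hermite functions on $\R^k$, listed by increasing degree. The coefficients $\langle S,H_m\rangle$ identify $\mathcal{S}'$ topologically with the space $s'$ of sequences of polynomial growth. Let $p(m)$ be the $m$-th prime. Attach distinct integers $n(\alpha)\geq1$ to the multi-indices $\alpha$, and define $\beta_\alpha:\mathcal{S}'\to\K$ by
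$$\beta_\alpha(S)=\sum_m\langle S,H_m\rangle\,t^{\log p(2^{n(\alpha)}(2m-1))}.$$
Since $m\leq p(m)\leq Cm^2$, this map is bounded, and reading off coefficients gives a bounded left inverse $\K\to\mathcal{S}'$. Thus \textit{each $\beta_\alpha$ is a topological embedding}. On the algebraic direct sum $\bigoplus_\alpha\mathcal{S}'$ we set $\beta((S_\alpha))=\sum\beta_\alpha(S_\alpha)$.

We call a linear map into a commutative algebra \textit{free} if it takes linearly independent families to algebraically independent families. We write $\mathfrak{c}$ for the cardinality of $\R$.

\textbf{Proposition 3.} \textit{Let $V$ be a subspace of $\bigoplus_\alpha\mathcal{S}'$, let $\mathcal{R}\neq0$ be a commutative unital algebra of cardinality $\mathfrak{c}$, and let $\ell:V\to\mathcal{R}$ be free. There is a unital algebra homomorphism $h:\mathcal{R}\to\K$ with $h\circ\ell=\beta|_V$.}

\textit{proof.} The map $b:s'\to\K$, $b(a)=\sum a_mt^{\log p(m)}$, is free. Indeed, let $a^1,\dots,a^e$ be linearly independent and let $Q\neq0$ be a polynomial. The formal series $Q(\sum a^1_mZ_m,\dots,\sum a^e_mZ_m)$ is nonzero, as one sees by keeping a large finite number of the variables. By unique factorization, the substitution $Z_m=t^{\log p(m)}$ sends distinct monomials to distinct powers of $t$.

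Consequently $\beta$ is free. Moreover $\beta$ uses only primes of even index, and the sequences in $s'$ supported on the odd indices form a space of dimension $\mathfrak{c}$. So $\K$ has transcendence degree $\mathfrak{c}$ over the field $\C(\beta(V))$.

The subalgebra $\C[\ell(V)]$ is a polynomial ring. Choose a prime ideal $\mathfrak{p}$ of $\mathcal{R}$ disjoint from the multiplicative set $\C[\ell(V)]\setminus\{0\}$. The fraction field $F$ of $\mathcal{R}/\mathfrak{p}$ is an extension of $\C(\ell(V))\cong\C(\beta(V))$ of transcendence degree at most $\mathfrak{c}$. Send a transcendence basis of this extension to a family in $\K$ which is algebraically independent over $\C(\beta(V))$. The resulting embedding extends to $F$ because $\K$ is algebraically closed. $\Box$

\textbf{5. Construction of a nuclear topology on the whole of $\G(\Omega)$.}
Fix a locally finite partition of unity $(\chi_l)_{l\geq1}$, $0\leq\chi_l\in\D(\Omega)$. Choose $\theta_l\in\D(\Omega)$ equal to $1$ near $\supp\chi_l$ and near $\supp\theta_{l'}$ for all $l'<l$. Colombeau's embedding is
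$$\iota_0(T)_\e=\sum_l\chi_l\cdot\big((\theta_lT)*\e^{-k}\sigma(\cdot/\e)\big),$$
where $\sigma\in\mathcal{S}$ has integral $1$ and vanishing higher moments. It is a regularization, it commutes with the derivatives, and $\iota_0(1)=1$ \cite[\S1.2]{GKOS}. On each compact set
\begin{equation}\label{low}
\partial^\gamma\iota_0(T)_\e=O(\e^{-M-|\gamma|}),\quad\text{with $M$ independent of $\gamma$}.
\end{equation}

We perturb $\iota_0$ by fast oscillations. For $j\geq1$ and $1\leq\nu\leq k$ put
$$b_{j,\nu}=\pi^{kj+\nu},\qquad\lambda_j=(\e^{-b_{j,1}},\dots,\e^{-b_{j,k}}),\qquad w_j(x)=\e^{jb_{j,k}}e^{i\lambda_j\cdot x}.$$
The $b_{j,\nu}$ are linearly independent over $\mathbb{Q}$. Let $(l_j,m_j)$ run through every pair of positive integers infinitely often, with $m_j\leq j$. Set
$$\eta(T)_\e=\sum_j\langle\theta_{l_j}T,H_{m_j}\rangle\,\chi_{l_j}w_j,\qquad\iota_1=\iota_0+\eta .$$
On a compact set only finitely many values of $l_j$ matter, so the coefficients grow polynomially in $j$. The series therefore converges in $\Cinf(\Omega\times]0,1[)$, uniformly for $T$ in bounded sets. For $J\geq|\alpha|$, on compact sets,
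\begin{equation}\label{tail}
\text{the terms $j>J$ contribute $O(\e^{J-|\alpha|})$ to $\partial^\alpha\eta(T)_\e$.}
\end{equation}
Each single term is weakly equal to $0$, by integration by parts. Hence $\eta(T)\sim0$, and $\iota_1$ is a regularization.

\textbf{Proposition 4.} \textit{For every nonzero $g\in\G(\Omega)$ there are an index $l$ with $g\chi_l\neq0$ and a unital algebra homomorphism $h_g:\G(\Omega)\to\K$ such that $h_g(g)\neq0$ and}
\begin{equation}\label{hg}
h_g(\partial^\alpha\iota_1(T))=\beta_\alpha(\theta_lT)\quad\textit{for all $\alpha$ and all $T\in\D'(\Omega)$}.
\end{equation}

\textit{proof.} $\bullet$ \textit{Restriction to small balls.} After multiplying $g$ by a test function we may assume that it has compact support. Let $l$ be the largest index with $g\chi_l\neq0$. There are $\e_n\to0$ and $x_n\in\supp\chi_l$ such that $|g_{\e_n}\chi_l|(x_n)$ is at least a fixed power of $\e_n$. Since $g$ and its gradient are moderate, there is $N\geq1$ such that, after discarding finitely many $n$,
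\begin{equation}\label{ball}
|g_{\e_n}|\geq\e_n^N\ \text{ and }\ \chi_l\geq\e_n^N\quad\text{on }B_n:=\{|x-x_n|\leq\e_n^N\}.
\end{equation}
From now on $\e=\e_n$. Let $\mathcal{R}$ be the algebra of sequences $f_n\in\mathcal{C}(B_n)$ with moderate sup norms, modulo those with negligible sup norms. It has cardinality $\mathfrak{c}$. Restriction gives a homomorphism $\res:\G(\Omega)\to\mathcal{R}$, and $\res g$ is invertible.

If $l'>l$ then $g\chi_{l'}=0$. Differentiating and multiplying by $g$ repeatedly gives $g^{|\alpha|+1}\partial^\alpha\chi_{l'}=0$, so $\res\partial^\alpha\chi_{l'}=0$ for all $\alpha$. Now $\iota_1(T)$ is a locally finite sum $\sum\chi_{l'}U_{l'}$, where $U_{l'}\in\G(\Omega)$ depends linearly on $\theta_{l'}T$. For $l'<l$ we have $\theta_{l'}T=\theta_{l'}\theta_lT$. Therefore
$$\ell\big((\theta_lT_\alpha)_\alpha\big):=\res\sum_\alpha\partial^\alpha\iota_1(T_\alpha)$$
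is a well defined linear map on $V=\bigoplus_\alpha\theta_l\D'(\Omega)$. We shall show that it is free. Proposition 3 then provides $h$, and $h_g=h\circ\res$ has the required properties.

$\bullet$ \textit{Choice of a frequency.} Take $e$ linearly independent elements of $V$. Write them together as $(\theta_lT_\alpha)_\alpha$, with finitely many nonzero $\C^e$-valued distributions $T_\alpha$. Let $Q$ be a polynomial on $\C^e$ of degree $d\geq1$, and let $\hat Q$ be the symmetric $d$-linear form of its leading part. We have
$$F:=\sum_\alpha\partial^\alpha\iota_1(T_\alpha)_\e=u+\sum_jA_jw_j,\qquad
A_j=\sum_\alpha\langle\theta_{l_j}T_\alpha,H_{m_j}\rangle(\partial+i\lambda_j)^\alpha\chi_{l_j},$$
where $u$ and each $A_j$ satisfy estimates of the form (\ref{low}). We must prove that $Q(F)$ is not negligible on the $B_n$.

Put $c_m(z)=\sum_\alpha\langle\theta_lT_\alpha,H_m\rangle z^\alpha$. By linear independence the vectors $c_m(z)$, $m\geq1$, $z\in\C^k$, span $\C^e$. So for some $m(1),\dots,m(d)$ the polynomial
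$$W(z_1,\dots,z_d)=\hat Q\big(c_{m(1)}(z_1),\dots,c_{m(d)}(z_d)\big),\qquad z_\nu\in\C^k,$$
is nonzero. Choose $j_1<\dots<j_d$ with $(l_{j_\nu},m_{j_\nu})=(l,m(\nu))$ and $b_0:=b_{j_1,1}>Nd$. Fix $0\leq\kappa\in X$, put $\kappa_n(x)=\e^{-Nk}\kappa((x-x_n)/\e^N)$, and consider
$$\mathcal{I}_n=\int\kappa_n\,Q(F)\,e^{-i\Lambda\cdot x}\,dx,\qquad\Lambda=\lambda_{j_1}+\dots+\lambda_{j_d}.$$
It suffices to prove that $\mathcal{I}_n$ is not negligible.

$\bullet$ \textit{The oscillating terms.} Truncate $F$ at $j\leq J$, with $J\geq j_d$ large. By (\ref{tail}) this changes $\mathcal{I}_n$ by $O(\e^{J-M'})$, where $M'$ does not depend on $J$. Expanding $Q$ now gives finitely many terms $Cw_{i_1}\cdots w_{i_{d'}}$, with $0\leq d'\leq d$ and with $C$ satisfying an estimate (\ref{low}).

Suppose that some $j_\nu$ is absent from $i_1,\dots,i_{d'}$. The first coordinate of $\lambda_{i_1}+\dots+\lambda_{i_{d'}}-\Lambda$ is then an integer combination of the $\e^{-b_{j,1}}$ with a nonzero coefficient at $j=j_\nu$. Its modulus is thus at least $\frac12\e^{-b_0}$ for small $\e$. Integrating by parts $s$ times in $x_1$ bounds the contribution of this term by $O(\e^{-M+s(b_0-N)})$. So it is negligible.

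The remaining terms add up to $d!\,\hat Q(A_{j_1},\dots,A_{j_d})w_{j_1}\cdots w_{j_d}$. As $J$ is arbitrary, we obtain, with $a=\sum_\nu j_\nu b_{j_\nu,k}$,
\begin{equation}\label{main}
\mathcal{I}_n=d!\,\e^a\int\kappa_n\,\hat Q(A_{j_1},\dots,A_{j_d})\,dx+\text{negligible}.
\end{equation}

$\bullet$ \textit{The main term.} With $\zeta=(i\lambda_{j_1},\dots,i\lambda_{j_d})$, Taylor's formula gives
$$\hat Q(A_{j_1},\dots,A_{j_d})=\sum_{\gamma=(\gamma_1,\dots,\gamma_d)}\frac{1}{\gamma!}\,W^{(\gamma)}(\zeta)\,\partial^{\gamma_1}\chi_l\cdots\partial^{\gamma_d}\chi_l .$$
Distinct monomials in $\zeta$ give distinct powers of $\e$. If $\e^{-b}$ is the largest one occurring in $W$, then $|W(\zeta)|\geq c\,\e^{-b}$ for small $\e$, with $c>0$. For $\gamma\neq0$ we have $W^{(\gamma)}(\zeta)=O(\e^{b_0-b})$. By (\ref{ball}), $\int\kappa_n\chi_l^d\,dx\geq\e^{Nd}$. Since $b_0>Nd$, the integral in (\ref{main}) has modulus at least $\frac c2\e^{Nd-b}$ for large $n$. So $\mathcal{I}_n$ is not negligible. $\Box$

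\textbf{Theorem 3.} \textit{For every $\Omega$ there is a Hausdorff nuclear locally convex topology on $\G(\Omega)$ for which the product is jointly continuous and the derivatives are continuous, with the following property. Some regularization $\iota_2$ is a topological isomorphism of $\D'(\Omega)$ onto a closed subspace and satisfies}
$$\iota_2(1)=1,\qquad\iota_2(T)\sim\iota_0(T),\qquad\partial^\alpha\iota_2(T)\sim\iota_2(\partial^\alpha T).$$

\textit{proof.} Take the coarsest topology for which all the maps $h_g\circ\partial^\alpha:\G(\Omega)\to\K$ are continuous. Since $h_g(g)\neq0$, this identifies $\G(\Omega)$ with a subspace of a product of copies of $\K$. So the topology is Hausdorff and nuclear. The derivatives are continuous by construction. The product is continuous by Leibniz' rule and proposition 2.

By (\ref{hg}), $\iota_1$ is continuous. The index $l$ of proposition 4 takes arbitrarily large values, as one sees by choosing $g$ supported outside a large compact subset of $\Omega$. The maps $T\mapsto\theta_lT\in\mathcal{S}'$, for any infinite set of indices $l$, define the topology of $\D'(\Omega)$. As $\beta_0$ is a topological embedding, so is $\iota_1$.

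Fix $\psi_0\in\D(\Omega)$ with integral $1$, and set $\iota_2(T)=\iota_1(T)-\langle T,\psi_0\rangle\eta(1)$. This is a regularization, hence injective, and the three relations hold. On the hyperplane $\langle T,\psi_0\rangle=0$ it equals $\iota_1$, so it is there an isomorphism onto a complete, hence closed, subspace. Adding the line $\C1$ preserves this property. $\Box$

For compact supports, exact commutation is obtained by using a map which is not given by smoothing operators.

\textbf{Proposition 5.} \textit{There are a nuclear differential algebra topology on the whole of $\G(\Omega)$ and a continuous linear injection $\iota_3:\mathcal{E}'(\Omega)\to\G(\Omega)$ with $\iota_3(T)\sim\iota_0(T)$ and $\partial^\alpha\iota_3(T)=\iota_3(\partial^\alpha T)$.}

\textit{proof.} Let $z_\nu$ act as $\partial_\nu$. By Fourier transformation $\mathcal{E}'(\Omega)$ is a torsion free $\C[z]$-module. So it embeds in a $\C(z)$-vector space with a basis indexed by numbers $y\in]0,1[$. Let $r_y(T)\in\C(z)$ be the coordinates of $T$, and let $c_m(T)=\sum_yy^mr_y(T)$, a finite sum. The maps $c_m$ are $\C[z]$-linear, and they separate points by Vandermonde's determinant. Set
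$$\iota_3(T)=\iota_0(T)+\sum_jc_{m_j}(T)(i\lambda_j)\,w_j .$$
The $j$-th coefficient is defined for small $\e$ and is $O(\e^{-Db_{j,k}})$, where $D$ depends only on $T$. So the series converges in the complete sharp topology, and (\ref{tail}) holds for large $J$ with exponent $J-D-|\alpha|$. It follows that $\iota_3(T)\sim\iota_0(T)$. Termwise differentiation shows that $\iota_3$ commutes with the derivatives.

Given $g\neq0$, define $\res$ as in proposition 4. Then $\res\circ\iota_3$ is free, by the same argument with $A_j=c_{m_j}(T)(i\lambda_j)$ for a $\C^e$-valued $T$ with independent components. Indeed the values of the $c_m(T)$ span $\C^e$, so $W$ can be chosen to be a nonzero rational function. Formula (\ref{main}) is unchanged. Its integral now equals $W(\zeta)$, which is asymptotic to a nonzero multiple of a power of $\e$.

Apply proposition 3 with $V=\mathcal{E}'(\Omega)$, placed in the summand $\alpha=0$. This gives $h_g$ with $h_g(g)\neq0$ and $h_g(\partial^\alpha\iota_3T)=\beta_0(\partial^\alpha T)$. Define the topology as in theorem 3. $\Box$

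\textbf{6. Optimality.}
We first show that the compactness of theorem 1 cannot hold on the whole algebra.

\textbf{Theorem 4.} \textit{Every locally convex algebra topology on $\G(\Omega)$ admits a Cauchy sequence which does not converge. In particular some bounded set is not relatively compact.}

\textit{proof.} Take pairwise disjoint balls with centres $x_n$ inside a compact subset of $\Omega$. Choose test functions $e_n,\tilde e_n$ supported in the $n$-th ball, with $e_n(x_n)=1$ and $\tilde e_ne_n=e_n$.

For any scalars $c_n$ there is $a\in\G(\Omega)$ with $ae_n=c_ne_n$ for all $n$. Indeed, take $a_\e=\sum c_n\omega(\e/\delta_n)\tilde e_n$, where $\omega$ is smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty[$, and where $\delta_n\downarrow0$ satisfies $\delta_n|c_n|\|\tilde e_n\|_{\mathcal{C}^n}\leq1$.

Let $p$ be a continuous seminorm, and choose a continuous seminorm $q$ with $p(fg)\leq q(f)q(g)$. Take $c_n=n(1+q(e_n))/p(e_n)$ whenever $p(e_n)\neq0$. For these $n$ the inequality $c_np(e_n)\leq q(a)q(e_n)$ gives $n\leq q(a)$. So $p(e_n)=0$ for large $n$, and $s_N=e_1+\dots+e_N$ is a Cauchy sequence.

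Suppose that $s_N\to s$. Then $\tilde e_ns=e_n$, so $s_\e(x_n)\to1$ as $\e\to0$. Choose $\e_n\downarrow0$ with $|s_{\e_n}(x_n)|\geq\frac12$ and $\e_n\|e_n\|_{\mathcal{C}^n}\leq1$. Choose $\omega_n\in\D(]0,2\e_n[)$ with $0\leq\omega_n\leq1=\omega_n(\e_n)$. The net $g_\e=\sum\omega_n(\e)e_n$ is moderate. We have $ge_n=0$ for all $n$, because $\omega_n$ vanishes near $0$. By continuity $gs=0$. This contradicts $|g_{\e_n}s_{\e_n}|(x_n)\geq\frac12$. $\Box$

Next, proposition 1 cannot be extended to all distributions.

\textbf{Proposition 6.} \textit{There is no continuous linear injection of $\D'(\Omega)$ into a DFS space.}

\textit{proof.} The sums $\sum c_n\delta_{x_n}$ over an infinite closed discrete subset of $\Omega$ form a copy of $\C^{\mathbb{N}}$. By Grothendieck's factorization theorem this Fr\'echet space would be mapped continuously into a Banach step. But $\C^{\mathbb{N}}$ has no continuous norm. $\Box$

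The last theorem explains the restrictions concerning derivatives in theorems 2 and 3.

\textbf{Theorem 5.} \textit{Let $\jmath$ be a regularization which commutes with the derivatives.}

\textit{i) If $\Omega$ is bounded and connected, $\jmath$ is not continuous for any locally convex algebra topology on a subalgebra of $\G(\Omega)$ containing its range.}

\textit{ii) For every $\Omega$, $\jmath$ is not continuous for any locally convex algebra topology on $\G(\Omega)$.}

\textit{proof.} $\bullet$ \textit{Reduction to a convolution.} Assume $0\in\Omega$. By the kernel theorem $\Phi_\e T(x)=\langle T,K_\e(x,\cdot)\rangle$ with $K_\e\in\Cinf(\Omega,\D(\Omega))$. Extend $K_\e(x,\cdot)$ by zero to $\R^k$, and put $\varrho_\e=K_\e(0,\cdot)$. Let $\e_n\to0$ and let $x_n$ stay in a compact subset of $\Omega$. By moderateness and commutation, the sequences
$$\e_n^nK_{\e_n}(x_n,\cdot),\qquad\e_n^{-q}(\partial_{x_\nu}+\partial_{y_\nu})K_{\e_n}(x_n,\cdot)\quad(q\text{ fixed})$$
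are weakly bounded, hence bounded, in $\D(\Omega)$. Since $(\e_n,x_n)$ is arbitrary, we obtain three facts, the last by integrating along paths.

(a) For $x$ in a compact set and $\e$ small, the supports of the $K_\e(x,\cdot)$ lie in one compact subset of $\Omega$.

(b) $\|\varrho_\e\|_{\mathcal{C}^1}$ is moderate.

(c) $K_\e(x,y)-\varrho_\e(y-x)$ is negligible, uniformly for $y\in\R^k$ and $x$ in a compact subset of the component of $0$ in $\Omega$.

$\bullet$ \textit{Proof of i).} For $z\neq0$ there is $x\in\Omega$ with $x+z\notin\Omega$. By (a) and (c), $\varrho_\e$ is negligible near $z$. By (c) again, $\jmath(\delta_a)$ is supported in $\{a\}$. So $\jmath(\delta_a)\jmath(\delta_0)=0$ for $a\neq0$. Letting $a\to0$, continuity would give $\jmath(\delta_0)^2=0$, hence $\jmath(\delta_0)=0$. But regularizations are injective.

$\bullet$ \textit{Proof of ii): a dense subspace of $L^2$.} For $f\in L^2(\R^k)$ put
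$$F_\e(x)=\int f(x+z)\varrho_\e(z)\,dz,\qquad m_\e(\xi)=\int\varrho_\e(z)e^{iz\cdot\xi}\,dz,$$
so that $\hat F_\e=m_\e\hat f$. By (a) and (c), $F_\e-\Phi_\e(f|_\Omega)$ is negligible on a ball $U$ around $0$. Hence $\psi*\varrho_\e\to\psi$ weakly in $L^2$ for $\psi\in\D(U)$. The supports stay in a compact set, so the Fourier transforms converge locally uniformly. Therefore $m_\e\to1$ locally uniformly.

Let $Y_{n,\e}$ be the closed subspace of those $v\in L^2$ which vanish for $|\xi|>e^{1/\e}$ and coincide on $|\xi|\leq1/\e$ with $P\overline{m_\e}$, for some polynomial $P$ of degree at most $n$. For fixed $n$ and $R$,
\begin{equation}\label{esc}
\sup\{\|v\|_{L^2(|\xi|\leq R)}:v\in Y_{n,\e},\ \|v\|=1\}\longrightarrow0\quad(\e\to0).
\end{equation}
Indeed, for any $R'>R$ and small $\e$ this supremum is at most
$$3\sup_{P\neq0,\ \deg P\leq n}\|P\|_{L^2(|\xi|\leq R)}/\|P\|_{L^2(|\xi|\leq R')},$$
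which tends to $0$ as $R'\to\infty$.

Put $R_0=1$. Choose inductively $\e_n\downarrow0$, with $R_n=e^{1/\e_n}$, so that the supremum (\ref{esc}) for $Y_n:=Y_{n,\e_n}$ and $R=R_{n-1}$ is at most $4^{-n}$. If $v_n\in Y_n$, then $|(v_m,v_n)|\leq2^{-m-n}\|v_m\|\|v_n\|$ for $m\neq n$. For finite sums this gives
$$\Big\|\sum v_n\Big\|^2\geq\sum\|v_n\|^2-\Big(\sum2^{-n}\|v_n\|\Big)^2\geq\tfrac23\sum\|v_n\|^2 .$$
So if $\hat f$ has compact support, its projection on the closure of $\sum_{n\geq N}Y_n$ has norm $O(4^{-N})$. It follows that
$$Z=\{f\in L^2:\hat f\perp Y_n\text{ for all large }n\}$$
is dense in $L^2$.

$\bullet$ \textit{Proof of ii): an annihilator.} Let $f\in Z$ and let $n$ be large. Then $\hat f=0$ for $1/\e_n<|\xi|\leq R_n$, and the part of $F_{\e_n}$ with frequencies $|\xi|\leq1/\e_n$ has vanishing derivatives up to order $n$ at $0$. By Taylor's formula and the Cauchy-Schwarz inequality,
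$$|F_{\e_n}(x)|\leq C\|f\|\,\|\varrho_{\e_n}\|_{H^1}(\e_n^{n+1}+R_n^{-1})\qquad\text{for }|x|\leq\e_n^2 .$$
This is negligible by (a) and (b).

The curve $\e\mapsto\varrho_\e$ is weakly continuous, hence continuous, in the Montel space $\D(\Omega)$. Choose disjoint open intervals $J_n\subset]\e_n/2,2\e_n[$ around $\e_n$ on which $\|\varrho_\e-\varrho_{\e_n}\|_{L^2}\leq\e_n^n$. Take $\omega_n\in\D(J_n)$ with $0\leq\omega_n\leq1=\omega_n(\e_n)$, and $\kappa\in\D_B$ with $\kappa(0)=1$. The net
$$g_\e(x)=\sum_n\omega_n(\e)\kappa(x/\e_n^2)$$
is moderate, and $g\,\jmath(f|_\Omega)=0$ for all $f\in Z$. If $\jmath$ were continuous, this would hold for all $f\in L^2$. But if $\hat f\in\D(\R^k)$ and $f(0)\neq0$, then $g_{\e_n}(0)F_{\e_n}(0)\to f(0)\neq0$. $\Box$

The end of the proof of i) also shows that a continuous linear injection of $\D'(\Omega)$ into a locally convex subalgebra of $\G(\Omega)$ can neither preserve supports nor be multiplicative on $\D(\Omega)$. Either property would give $\jmath(\delta_a)\jmath(\delta_0)=0$ for $a\neq0$. This is why Colombeau's embedding has to be modified.

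\textit{Problem.} Theorem 5 concerns regularizations. Can a map which is not given by smoothing operators extend proposition 5 from $\mathcal{E}'(\Omega)$ to $\D'(\Omega)$? We have not settled this.

\textbf{7. Conclusion.}
Nuclearity, continuity of the product and of the derivatives, and the strong topology of all distributions can coexist on the whole algebra $\G(\Omega)$. Completeness and compactness cannot be added there, for any choice of topology. They hold on the explicit subsheaf $\A$, which still contains every distribution. So compactness forces the passage to a subalgebra made in \cite{AJC}, but it does not force any restriction on the distributions.

\end{document}
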